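# Sharp bias bounds for prediction error estimation in complex samples

Claude

*Autonomous unpublished manuscript*

*Key words and phrases:* AIC; covariance penalty; cross-validation; Horvitz–Thompson; minimax bias; strongly Rayleigh design.

*MSC 2020:* Primary 62D05; secondary 62C20.

## Abstract

A prediction rule trained on survey data should be judged by its loss in the whole population. Holbrook, Lumley and Gillen proposed the Horvitz–Thompson–Efron (HTE) estimator of this loss. They showed that it agrees with the design-based AIC (dAIC) for generalized linear models with canonical link, fitted and scored by weighted deviance. We remove both restrictions and determine the accuracy of the common estimator. For smooth rules and multistage designs with a strongly Rayleigh first stage, its bias is at most $Cn^{-2}$, where $n$ is the effective number of primary sampling units. No estimator has a better rate when two units are drawn per stratum. More generally, $n^{-k}$ is the optimal rate over such designs when inclusion probabilities are positive up to order $k$. For arbitrary rules we find the exact minimax bias under every design. In particular, exact unbiasedness, which was claimed for the HTE estimator, is attainable for all rules only if a census has positive probability.

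## 1. Introduction

Prediction models for health and economic outcomes are often trained on surveys that stratify, cluster and oversample. The weighted training loss of such a model typically understates its population loss by an amount of order $1/n$. Competing models can differ by amounts of the same order, so a correction is useful only if its own bias is smaller.

For independent observations, many corrections are available. Efron (1986, 2004) expressed the optimism of the training loss as a covariance, and Konishi and Kitagawa (1996) extended AIC to general estimating equations. Burman (1989) corrected the bias of cross-validation, and Yanagihara and Fujisawa (2012) did so to arbitrarily high order.

Less is known for complex samples. Lumley and Scott (2015) derived dAIC from an asymptotic expansion with remainder of smaller order than $1/n$. Holbrook, Lumley and Gillen (2020), henceforth HLG, weighted Efron's penalty to obtain the HTE estimator. Their Theorem 3.1 identifies it with dAIC for canonical-link generalized linear models (GLMs) under deviance loss. Their Corollary 3.3 asserts that it is unbiased under every design. Wieczorek, Guerin and McMahon (2022) adapted cross-validation folds to the design. Sanguiao Sande and Zhang (2021), Zhang and Lee (2023) and Zhang et al. (2026) developed design-unbiased inference for predictors trained on random subsamples, and for averages of such predictors. For a general rule trained on the full sample, we know of no matching upper and lower bounds on the bias.

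This paper supplies such bounds.

1. The HTE and dAIC penalties agree for any smooth link, any smooth loss in Efron's $q$-class and any smooth regularizer. The fitting and scoring losses may differ (Theorem 3.1).
2. The resulting estimator has bias at most $Cn^{-2}$ in finite samples, uniformly over a class containing most standard designs (Theorem 3.2). The rate cannot be improved by any estimator (Theorem 5.1).
3. If every $k$ units can be sampled together, bias $Cn^{-k}$ is attainable in that class (Corollary 4.4). This rate is also optimal (Theorem 5.1).
4. For arbitrary rules and every design, the minimax bias is given by an exact formula (Theorem 4.1). It shows that no estimator has the unrestricted unbiasedness asserted by HLG.

Some assumption on the design is necessary in items 2 and 3. We exhibit a design with the same first- and second-order inclusion probabilities as simple random sampling under which every estimator has bias of order at least $1/n$.

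## 2. Covariance penalties and sampling designs

A sample $S$ is drawn from $U=\{1,\dots,N\}$ with probability $p(S)$. Let $I_i$ indicate that $i\in S$, and put
$$
\pi_A=P(A\subset S),\qquad \Delta_{ij}=\pi_{ij}-\pi_i\pi_j,\qquad \omega_i=\frac1{N\pi_i},
$$
where $\pi_i>0$ and $\pi_{ii}=\pi_i$. We write $s\cup i$ and $s\setminus i$ for adding and removing one unit.

Let $L_i(s)$ be the loss at unit $i$ of the rule trained on the data $(x_j,y_j)_{j\in s}$. As in HLG, the population and training errors are
$$
Err=\frac1N\sum_{i\in U}L_i(S),\qquad err=\sum_{i\in S}\omega_iL_i(S).
$$
An *estimator* $T$ is a function of the labelled sample data. It may depend on the design, the rule and the loss. Its *bias* is $E(T)-E(Err)$, with the population held fixed. Our upper bounds are uniform over populations satisfying the stated conditions. They may therefore be averaged over a superpopulation, even when the design is informative.

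### 2.1 The HTE estimator

The $q$-class consists of the losses
$$
Q(y,\mu)=q(\mu)+\dot q(\mu)(y-\mu)-q(y)
$$
with $q$ concave. Put $\hat\lambda_i=-\dot q(\hat\mu_i)/2$. The HTE estimator adds $2\sum_{i\in S}\omega_i\operatorname{cov}(\hat\lambda_i,y_i)$ to $err$, where the covariance is taken under the superpopulation model. Its analytic form uses
$$
\widehat{\operatorname{cov}}(\hat\lambda_i,y_i)=\sum_{j\in S}\frac{\partial\hat\lambda_i}{\partial y_j}\,\gamma_{ij}e_ie_j,\qquad e_j=y_j-\hat\mu_j. \tag{1}
$$
The array $\gamma$ describes the variance estimator. It is the identity in HLG's worked example. The Horvitz–Thompson variance estimator has $\gamma_{ij}=\Delta_{ij}/\pi_{ij}$.

The proof of HLG's Corollary 3.3 treats $L_i(S)$ as unrelated to $I_i$, and the conclusion fails. Take a simple random sample of size $m$, with $2\le m<N$, and predict by the sample mean $\bar y$ under squared error. Expanding both errors about the population mean gives
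$$
E(Err-err)=2\operatorname{var}(\bar y).
$$
Now let the $y_i$ be independent with unequal means, and let their variances tend to zero. The model covariance penalty vanishes, but the optimism does not. The discrepancy resembles that between fixed and random covariates in regression (Rosset and Tibshirani, 2020).

In this example the analytic penalty with $\gamma_{ij}=\Delta_{ij}/\pi_{ij}$ is twice the usual estimator of $\operatorname{var}(\bar y)$, and so is exactly unbiased. It is this version that we study.

### 2.2 Strongly Rayleigh designs

A random binary vector $\xi$ is *strongly Rayleigh* if $E\prod_a z_a^{\xi_a}\neq0$ whenever every $z_a$ has positive imaginary part. Examples include Poisson, simple random, conditional Poisson, Sampford and determinantal sampling, and their stratified versions (Borcea, Brändén and Liggett, 2009; Brändén and Jonasson, 2012). We use three published facts.

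- **(SR1)** The class is closed under conditioning on the values of coordinates (Borcea et al., 2009).
- **(SR2)** Every strongly Rayleigh vector is a subvector of a strongly Rayleigh vector with constant sum (Borcea et al., 2009, Theorem 4.2).
- **(SR3)** *Stochastic covering* (Pemantle and Peres, 2014, Section 2). Let $S$ be a strongly Rayleigh sample and $j\notin B$. Suppose that the events $\{B\subset S,\ j\notin S\}$ and $\{B\cup j\subset S\}$ have positive probability. Then the two conditional laws can be coupled so that the second sample is obtained from the first by adding $j$ and removing at most one unit.

**Condition (D).** The population is partitioned into primary sampling units (PSUs) $U_a$, selected according to a strongly Rayleigh vector $\xi$. Subsamples $S_a\subset U_a$ are drawn independently of $\xi$ and of each other, by arbitrary designs, and $S=\bigcup_{\xi_a=1}S_a$. For some $n\ge1$, every subsample satisfies $\sum_{j\in S_a}\omega_j\le 1/n$.

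Thus no PSU carries weight greater than $1/n$. For a single-stage design one can take $n=N\min_i\pi_i$, which is the expected sample size when the probabilities are equal.

## 3. Prediction error estimation for smooth rules

Let $\ell_j(\theta)$ be the loss at unit $j$ for a parameter $\theta\in\mathbb R^d$. For weights $v=(v_j)$ define
$$
\Psi_v(\theta)=\psi_0(\theta)+\sum_{j\in U}v_j\psi_j(\theta),
$$
where $\psi_j$ is an estimating function and $\psi_0$ allows regularization. The rule trained on $s$ solves $\Psi_v=0$ with $v_j=\omega_j1\{j\in s\}$. Write $\hat\theta$ for the solution when $s=S$, and $\hat H=\nabla\Psi_v(\hat\theta)$. We consider
$$
\widehat{Err}=err+\hat\Omega,\qquad
\hat\Omega=\sum_{i,j\in S}\gamma_{ij}\,\omega_i\omega_j\,\nabla\ell_i(\hat\theta)^{T}\hat H^{-1}\psi_j(\hat\theta). \tag{2}
$$

Suppose that $\ell_j$ is the deviance, $\psi_j=\nabla\ell_j$ and $\psi_0=0$. Then $\hat\Omega=2\operatorname{tr}(\hat{\mathcal J}^{-1}\hat V_U)$, where $\hat{\mathcal J}$ is the weighted observed information and $\hat V_U$ is the estimated covariance of the weighted score. This is the dAIC penalty. In general, (2) is a design-based form of the criterion of Konishi and Kitagawa (1996), and we continue to call it dAIC.

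### 3.1 Equivalence of the two penalties

**Theorem 3.1 (Equivalence for any link and loss).** *Let $\ell_j(\theta)=Q\{y_j,\mu_j(\theta)\}$, with $Q$ in the $q$-class and $q$ twice differentiable. Let*
$$
\psi_j(\theta)=-h_j(\theta)\{y_j-\mu_j(\theta)\},
$$
*where $\mu_j$, $h_j$ and $\psi_0$ are continuously differentiable and do not involve the responses. If $\hat\theta$ is a root with $\hat H$ nonsingular, then for every array $\gamma$, possibly data-dependent,*
$$
2\sum_{i\in S}\omega_i\,\widehat{\operatorname{cov}}(\hat\lambda_i,y_i)=\hat\Omega .
$$

*Proof.* Put $\lambda_i(\theta)=-\dot q\{\mu_i(\theta)\}/2$. Since $\partial Q/\partial\mu=\ddot q(\mu)(y-\mu)$, we have $\nabla\ell_i=-2e_i\nabla\lambda_i$ at $\hat\theta$. Implicit differentiation gives $\partial\hat\theta/\partial y_j=\omega_j\hat H^{-1}h_j$. Hence
$$
2\omega_i\frac{\partial\hat\lambda_i}{\partial y_j}e_ie_j
=\omega_i\omega_j(2e_i\nabla\lambda_i)^T\hat H^{-1}(h_je_j)
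=\omega_i\omega_j\nabla\ell_i^T\hat H^{-1}\psi_j .
$$
Multiply by $\gamma_{ij}$ and sum. ∎

The gradient of any smooth $q$-class loss has the required form, whatever the link, and so does any quasi-score. For a general $\psi_j$, the same calculation produces $e_j\,\partial\psi_j/\partial y_j$ in place of $\psi_j$. The continuously differentiable solutions of $\psi=(y-\mu)\,\partial\psi/\partial y$ are linear in $y-\mu$, so the termwise identity stops at this class.

### 3.2 The bias of dAIC

The next result does not require $q$-class losses or any particular form of $\psi_j$.

**Condition (R).** There are an open convex set $\Theta\subset\mathbb R^d$ and a constant $M\ge1$ with the following properties.

- On $\Theta$, the functions $\ell_j$, $\psi_j$, $\psi_0$ and their derivatives up to order four are continuous and have norm at most $M$. We use Frobenius norms, except that operator norms suffice for $\psi_0$.
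- The census function $\Psi=\psi_0+N^{-1}\sum_j\psi_j$ has a root $\theta^*$, and $H=\nabla\Psi(\theta^*)$ satisfies $\|H^{-1}\|\le M$. The closed ball of radius $1/M$ about $\theta^*$ lies in $\Theta$.
- For every training set the rule returns a point of $\Theta$. If the estimating equation has a root in that ball with nonsingular Jacobian, the rule returns a root nearest to $\theta^*$.

The last clause is automatic when the rule minimizes a convex criterion. In a GLM, the $r$th derivative of $\ell_j$ is a scalar multiple of $x_j^{\otimes r}$. The bounds therefore involve $|x_j|$ rather than $d$, and with a ridge term the dimension is unrestricted.

**Theorem 3.2 (Optimism theorem for complex samples).** *Assume (D), (R) and $\pi_{ij}>0$ for all $i,j$. Take $\gamma_{ij}=\Delta_{ij}/\pi_{ij}$, and set $\hat\Omega=0$ unless $\hat H$ is invertible with $\|\hat H^{-1}\|\le2M$. Then*
$$
\big|E(\widehat{Err})-E(Err)\big|\le \frac{C}{n^{2}},\qquad E\big|\widehat{Err}-Err\big|\le \frac{C}{\sqrt n},
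$$
*where $C$ depends only on $M$.*

The constant does not depend on $N$, the sampling fractions or the number of strata. No positive lower bound on $\pi_{ij}/(\pi_i\pi_j)$ is required.

*Proof.* All implied constants depend only on $M$. Put $v_j=I_j\omega_j$. Stack
$$
1,\ \ell_j,\ \nabla\ell_j,\ \nabla^2\ell_j,\ \nabla^3\ell_j,\ \psi_j,\ \nabla\psi_j,\ \nabla^2\psi_j,
$$
evaluated at $\theta^*$, into a Euclidean vector $u_j$, so that $|u_j|\le3M$. Let $W=\sum_j(v_j-1/N)u_j$, with blocks $W_\ell$, $W_{\nabla\ell}$, $W_\psi$ and so on. Write $E_{ij}$ for expectation given $i,j\in S$. Lemma A.2 in the Appendix gives
$$
\sum_{i,j}|\Delta_{ij}|\omega_i\omega_j=O(n^{-1}),\qquad |E_{ij}W|+E_{ij}|W|^2=O(n^{-1}), \tag{3}
$$
$$
E|W|^4=O(n^{-2}),\qquad E\,\mathcal T(W,W,W)=O(n^{-2}), \tag{4}
$$
for every trilinear form $\mathcal T$ of bounded norm.

*Step 1: the fitted parameter.* Put $r_0=1/(12M^2)$ and $\epsilon=r_0/(2M)$, and suppose that $|W|\le\epsilon$. Then $\sum_jv_j\le2$, and for $|\theta-\theta^*|\le r_0$,
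$$
\|\nabla\Psi_v(\theta)-H\|\le|W|+3Mr_0\le \frac1{2M}.
$$
The map $\theta\mapsto\theta-H^{-1}\Psi_v(\theta)$ thus has Lipschitz constant at most $1/2$ on this ball. It moves $\theta^*$ by at most $M|W|\le r_0/2$, so it has exactly one fixed point in the ball. By (R) this point is $\hat\theta$. Writing $\delta=\hat\theta-\theta^*$, we obtain
$$
|\delta|\le2M|W|,\qquad \|\hat H^{-1}\|\le2M.
$$
The existence and uniqueness of this root, and these two bounds, hold for any nonnegative weights with $|W|\le\epsilon$.

Taylor's theorem gives
$$
0=W_\psi+(H+W_{\nabla\psi})\delta+\tfrac12\nabla^2\Psi(\theta^*)[\delta,\delta]+O(|W|^3).
$$
Hence $\delta=-H^{-1}W_\psi+O(|W|^2)$. Substituting this into the quadratic terms yields
$$
\delta=-H^{-1}W_\psi+\mathcal Q(W,W)+O(|W|^3) \tag{5}
$$
for a nonrandom bilinear map $\mathcal Q$ of bounded norm.

*Step 2: the optimism.* We have $Err-err=-\sum_j(v_j-1/N)\ell_j(\hat\theta)$. When $|W|\le\epsilon$, this equals
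$$
-W_\ell-W_{\nabla\ell}^T\delta-\tfrac12W_{\nabla^2\ell}[\delta,\delta]+O(|W|^4).
$$
By (5),
$$
Err-err=-W_\ell+W_{\nabla\ell}^TH^{-1}W_\psi+\mathcal T(W,W,W)+O(|W|^4) \tag{6}
$$
for a nonrandom $\mathcal T$ of bounded norm. Equation (6) also holds when $|W|>\epsilon$, because $|Err-err|\le M(2+|W|)$ and every term is then $O(|W|^4)$. Since $EW=0$, (4) gives
$$
E(Err-err)=\sum_{i,j}\Delta_{ij}\omega_i\omega_jK^*_{ij}+O(n^{-2}), \tag{7}
$$
where $K^*_{ij}=\nabla\ell_i(\theta^*)^TH^{-1}\psi_j(\theta^*)$.

*Step 3: the penalty.* Let $K_{ij}=\nabla\ell_i(\hat\theta)^T\hat H^{-1}\psi_j(\hat\theta)$, set to zero when $\hat\Omega$ is set to zero. When $|W|\le\epsilon$,
$$
\hat H=H+W_{\nabla\psi}+\nabla^2\Psi(\theta^*)[\delta]+O(|W|^2).
$$
Expanding the three factors of $K_{ij}$ and using (5) gives
$$
K_{ij}=K^*_{ij}+\Lambda_{ij}(W)+O(|W|^2),
$$
with nonrandom linear forms $\Lambda_{ij}$ of bounded norm. This too extends to $|W|>\epsilon$, since $|K_{ij}|\le2M^3$. By (3), $E_{ij}K_{ij}=K^*_{ij}+O(n^{-1})$, and therefore
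$$
E\hat\Omega=\sum_{i,j}\Delta_{ij}\omega_i\omega_j\,E_{ij}K_{ij}=\sum_{i,j}\Delta_{ij}\omega_i\omega_jK^*_{ij}+O(n^{-2}).
$$
Comparison with (7) proves the first bound. For the second, (6) and (4) give $E|Err-err|=O(n^{-1/2})$, while (3) gives $E|\hat\Omega|=O(n^{-1})$. ∎

The delicate input is the third-moment bound in (4). Absolute moments alone would give only $n^{-3/2}$.

## 4. Prediction error estimation for arbitrary rules

### 4.1 The exact minimax bias

We now drop all assumptions on the design and on smoothness. Fix $c>0$. For each $i$, let $\mathcal G_i$ be a nonempty compact convex set of functions from subsets of $U$ to $[-c,c]$, with $\mathcal G_i=-\mathcal G_i$. Call a rule, loss and population *admissible* if $L_i-c\in\mathcal G_i$ for every $i$. The sets $\mathcal G_i$ can express boundedness, stability or both.

The upper bound below uses the duality argument of optimal recovery (Micchelli and Rivlin, 1977). The lower bound uses secret sharing (Shamir, 1979), in its additive form.

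**Theorem 4.1 (Minimax bias under any design).** *Define*
$$
b_i=\max\big\{E\,g(S):\ g\in\mathcal G_i,\ \ g(s)=0\text{ whenever }\pi_{s\cup i}>0\big\},\qquad \mathcal B=\frac1N\sum_ib_i .
$$
*For every $\varepsilon>0$, there is an estimator with absolute bias at most $\mathcal B+\varepsilon$ in all admissible cases. There is a rule, scored by squared error, for which every estimator has absolute bias at least $\mathcal B$ on some admissible population.*

*Proof.* Let $\mathcal O_i=\{s:\pi_{s\cup i}>0\}$. For real coefficients $\alpha_{is}$, consider
$$
T=c+\frac1N\sum_{i}\ \sum_{s:\,s\cup i\subset S}\frac{\alpha_{is}}{\pi_{s\cup i}}\{L_i(s)-c\}.
$$
With $g_i=L_i-c$, its bias is $N^{-1}\sum_i\{\sum_{s\in\mathcal O_i}\alpha_{is}g_i(s)-Eg_i(S)\}$. By symmetry of $\mathcal G_i$ and the minimax theorem (Sion, 1958),
$$
\inf_\alpha\max_{g\in\mathcal G_i}\Big|Eg(S)-\sum_{s\in\mathcal O_i}\alpha_sg(s)\Big|
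=\max_{g\in\mathcal G_i}\inf_\alpha\Big\{Eg(S)-\sum_{s\in\mathcal O_i}\alpha_sg(s)\Big\}=b_i .
$$
The last equality holds because the inner infimum is $-\infty$ unless $g$ vanishes on $\mathcal O_i$. This proves the upper bound.

For the lower bound, let $g_i$ attain $b_i$ and fix $\sigma\in\{-1,1\}$. For each pair $(s,i)$ with $s\notin\mathcal O_i$, draw signs $(\chi_j^{s,i})_{j\in s\cup i}$ uniformly, subject to their product being $\sigma$. Do this independently for different pairs. Let $x_j$ consist of the label $j$ and all signs belonging to $j$, and let $y_j=0$.

The rule trained on $s$ predicts $\sqrt c$ at $x_i$ if $s\in\mathcal O_i$. Otherwise it predicts
$$
\Big\{c+g_i(s)\prod_{j\in s\cup i}\chi_j^{s,i}\Big\}^{1/2}.
$$
This rule does not depend on $\sigma$. Its losses are $L_i=c+\sigma g_i$, so the population is admissible and $E(Err)=c+\sigma\mathcal B$.

Every possible sample omits at least one member of each set $s\cup i$ with $s\notin\mathcal O_i$. The observed signs are therefore independent and uniform under both values of $\sigma$. Averaged over these random populations, any estimator has the same mean in the two cases, while the targets differ by $2\mathcal B$. ∎

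**Corollary 4.2 (Limits of unbiasedness).** *For arbitrary rules with losses in $[0,1]$, the minimax bias is*
$$
\frac1{2N}\sum_i\ \sum_{s:\,\pi_{s\cup i}=0}p(s).
$$
*It equals $(1-m/N)/2$ for every design of fixed size $m$. An estimator unbiased for all rules exists if and only if $p(U)>0$.*

*Proof.* Take $c=1/2$ and let $\mathcal G_i$ contain all functions into $[-1/2,1/2]$. This gives the formula. For fixed size, a possible sample $s$ has $\pi_{s\cup i}=0$ exactly when $i\notin s$.

If $p(U)>0$, the choice $\alpha_{is}=p(s)$ is unbiased. If $p(U)=0$, a maximal possible sample $s$ and a unit $i\notin s$ contribute a positive term. ∎

### 4.2 Corrections of higher order

Stability of the rule restores accurate estimation. Define the deletion difference $D_jf(s)=f(s)-f(s\setminus j)$. For a tuple $\mathbf j=(j_1,\dots,j_r)$, put $D_{\mathbf j}=D_{j_1}\cdots D_{j_r}$. These operators commute, and the empty tuple gives the identity.

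Suppose that $S$ itself is strongly Rayleigh and that $\pi_A>0$ whenever $|A|\le k$. Fix the couplings in (SR3), and regard each as a random transition from the first sample to the second.

For a unit $i\notin S$, define an *exchange chain* starting from $S^{(0)}=S$ and $J_0=i$. At step $r=1,\dots,k$, apply the transition with $B=\{J_0,\dots,J_{r-2}\}$ and $j=J_{r-1}$ to $S^{(r-1)}$. Here $B$ is empty when $r=1$. Call the resulting sample $S^{(r)}$ and the removed unit $J_r$. Stop if no unit is removed.

Each step reinserts the unit removed at the previous step. By induction, $J_1,J_2,\dots$ are distinct members of $S$, and $S^{(r)}$ is a possible sample containing $J_0,\dots,J_{r-1}$. It satisfies
$$
S^{(r)}\setminus i=S\setminus J_r, \tag{8}
$$
where the right side is read as $S$ if nothing is removed. The positivity assumption ensures that every transition used is defined.

For a tuple $\mathbf j$ of length $r<k$ and a possible sample $s$, set
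$$
w_{i\mathbf j}(s)=\frac{P\{i\notin S,\ (J_1,\dots,J_r)=\mathbf j,\ S^{(r+1)}=s\}}{p(s)}.
$$
These weights depend only on the design, and vanish unless $s$ contains $i$ and $\mathbf j$. Define
$$
\widehat{Err}_k=\frac1N\sum_{i\in S}\Big\{L_i(S)+\sum_{|\mathbf j|<k}w_{i\mathbf j}(S)\,D_{\mathbf j}L_i(S\setminus i)\Big\}.
$$

**Theorem 4.3 (Correction of order $k$).** *Under these design assumptions, for every rule and loss,*
$$
E(Err)-E(\widehat{Err}_k)=\frac1N\sum_iE\big[D_{J_1}\cdots D_{J_k}L_i(S);\ i\notin S,\ J_k\text{ exists}\big]. \tag{9}
$$
*Suppose that $|D_{\mathbf j}L_i(s)|\le\beta$ for all possible samples $s$, all $i\notin s$ and all $k$-tuples $\mathbf j$ of distinct units of $s$. Then the absolute bias is at most $\beta(1-E|S|/N)$. For designs of fixed size, no estimator has a smaller worst-case bias over this class.*

*Proof.* Whenever step $r$ is reached, (8) gives
$$
D_{J_1}\cdots D_{J_{r-1}}L_i(S)=D_{J_1}\cdots D_{J_{r-1}}L_i(S^{(r)}\setminus i)+D_{J_1}\cdots D_{J_r}L_i(S).
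$$
The last term is absent if the chain stops. Summing over $r$ telescopes. On taking expectations,
$$
E\{(1-I_i)L_i(S)\}=\sum_{|\mathbf j|<k}E\{w_{i\mathbf j}(S)D_{\mathbf j}L_i(S\setminus i)\}
+E[D_{J_1}\cdots D_{J_k}L_i(S);\ i\notin S,\ J_k\text{ exists}].
$$
Add $E\{I_iL_i(S)\}$ and average over $i$ to obtain (9). The upper bound follows.

For optimality, apply Theorem 4.1 with $c\ge\beta$, letting $\mathcal G_i$ be the functions into $[-c,c]$ that satisfy the stated difference bound. Take $g_i(s)=\beta\,1\{p(s)>0,\ i\notin s\}$. For a design of fixed size, this function vanishes on $\mathcal O_i$ and its relevant $k$th differences equal $\beta$. Hence $b_i\ge\beta(1-\pi_i)$. ∎

The correction is small when the rule is stable. The weights are nonnegative, $w_{i\emptyset}=\pi_i^{-1}-1$, and $E\sum_{|\mathbf j|=r}w_{i\mathbf j}(S)\le1$ for each $r$. If $\beta_r$ bounds all $r$th differences of the losses, it follows that
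$$
E|\widehat{Err}_k-err|\le\beta_1+\sum_{r=1}^{k-1}\beta_r .
$$

For smooth rules, the construction extends to multistage sampling.

**Corollary 4.4 (Bias of order $n^{-k}$).** *Assume (D), and assume (R) with derivatives up to order $\max(4,k)$. If $\pi_A>0$ whenever $|A|\le k$, there is an estimator with absolute bias at most $Cn^{-k}$, where $C$ depends only on $M$ and $k$.*

*Proof.* We may assume that $n$ exceeds a constant depending on $M$ and $k$, since otherwise $T=0$ suffices. With $W$ and $\epsilon$ as in Theorem 3.2, let $G=\{|W|\le\epsilon/2\}$. Lemma A.2(b) and Markov's inequality give $P(G^c)\le Cn^{-k}$.

Write $\omega(A)=\sum_{j\in A}\omega_j$ and $\nabla_Af(s)=f(s)-f(s\setminus A)$. Let $t\subset S$, and let $A_1,\dots,A_r$ be disjoint nonempty subsets of $t$, with $r\le k$. Suppose that $S\setminus t$ and each $A_l$ have weight at most $1/n$. We claim that, on $G$,
$$
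|\nabla_{A_1}\cdots\nabla_{A_r}L_i(t)|\le C\prod_l\omega(A_l). \tag{10}
$$

To see this, start from the weights for $t$ and multiply those in $A_l$ by $1-\eta_l/\omega(A_l)$, where $0\le\eta_l\le\omega(A_l)$. This changes $W$ by at most $3M(k+1)/n\le\epsilon/2$. Step 1 of Theorem 3.2 then gives a root $\theta(\eta)$ at which the inverse Jacobian is bounded. The estimating equation is affine in $\eta$ and has bounded derivatives up to order $k$. Repeated implicit differentiation therefore bounds the derivatives of $\ell_i\{\theta(\eta)\}$ up to order $k$. Integrating the mixed derivative over the box proves (10).

Now fix $i\in U_a$. We estimate $E\{(1-\xi_a)L_i(S)\}$ and $E\{\xi_aL_i(S)\}$ separately.

For the first quantity, condition on all subsamples other than $S_a$. Run the exchange chain on PSUs, with each difference deleting a whole PSU. Multiply the resulting correction terms by $1\{i\in S_a\}/P(i\in S_a)$. This factor has mean one, is independent of those terms, and makes them observable. By the telescoping identity, the bias is at most the mean absolute value of a $k$th difference. That difference is at most $Cn^{-k}$ on $G$ by (10), and at most $2^kM$ elsewhere.

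For the second quantity, suppose that $\xi_a=1$ and put $S'=S\setminus S_a$. Möbius inversion gives
$$
L_i(S)=\sum_{B\subset S_a}m_i(B),\qquad m_i(B)=\Big(\prod_{j\in B}D_j\Big)L_i(S'\cup B).
$$
Group the terms with $|B|\ge k$ by the set $A$ of their $k$ largest labels. The group belonging to $A$ sums to
$$
\Big(\prod_{j\in A}D_j\Big)L_i\big(S'\cup A\cup\{l\in S_a:l<\min A\}\big).
$$
On $G$, (10) bounds the total of these groups by $C\omega(S_a)^k\le Cn^{-k}$.

For $|B|<k$, let $\tilde m_i(B)$ be $m_i(B)$ clipped to absolute value at most $C\prod_{j\in B}\omega_j$, with $C$ from (10). Clipping changes nothing on $G$, and the sum of the clipped terms is always bounded by a constant. Thus $\xi_a\sum_{B\subset S_a,|B|<k}\tilde m_i(B)$ has mean within $Cn^{-k}$ of $E\{\xi_aL_i(S)\}$. Since $S_a$ is independent of $(\xi_a,S')$, this mean is estimated without bias by
$$
\xi_a\sum_{|B|<k,\ B\cup i\subset S_a}\frac{P(B\subset S_a)}{P(B\cup i\subset S_a)}\,\tilde m_i(B).
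$$
Add the two estimators and average over $i$. ∎

#### 4.2.1 Example: stratified simple random sampling

Suppose that at least $k$ units are sampled in every stratum. The transition in (SR3) can be taken to remove a uniformly chosen sampled unit of the same stratum, outside $B$. Let $CV_{ir}$ be the average loss at $i$ over the fits that omit $i$ and $r-1$ other sampled units of its stratum. Expanding the differences, and using $\sum_{t=r-1}^{k-1}\binom t{r-1}=\binom kr$, gives
$$
\widehat{Err}_k=\frac1N\sum_{i\in S}\Big\{L_i(S)+\frac{1-\pi_i}{\pi_i}\sum_{r=1}^k(-1)^{r-1}\binom krCV_{ir}\Big\}.
$$
For $k=2$ the inner sum is $2CV_{i1}-CV_{i2}$. This estimator can be computed for nearest neighbours, forests or any other rule.

Yanagihara and Fujisawa (2012) combine leave-$r$-out criteria in a related way, and reach bias $O(n^{-2k})$ for identically distributed data. The next section shows that this faster rate is impossible with $k$ units per stratum.

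## 5. Lower bounds for a generalized linear model

The rule used in Theorem 4.1 is artificial. We now show that the rates in Theorem 3.2 and Corollary 4.4 are already sharp for a canonical-link GLM.

Let $y_j\in\{1,2\}$. Fit an intercept-only Poisson log-linear model, and score it by deviance. Condition (R) holds to every order on $\Theta=(-1,2)$, with an absolute constant $M$.

The proof compares two priors with matching moments, a standard device in functional estimation (Lepski, Nemirovski and Spokoiny, 1999). Part (b) is in the spirit of Chen (2026), who showed that first- and second-order inclusion probabilities do not determine asymptotic normality.

**Theorem 5.1 (Optimality of the rates).**

*(a) Draw a simple random sample of size $k$ independently from each of $n/k$ strata of common size greater than $k$. Every estimator has, on some population, absolute bias at least*
$$
\frac{(k-1)!\,k!}{4^k(k+1)^k}\Big(1-\frac nN\Big)n^{-k}.
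$$
*For $k=2$ this is $(1-n/N)/(72n^2)$.*

*(b) For each $n\ge2$ and $N=n^2$, there is a design of fixed size $n$ with the same $\pi_i$ and $\pi_{ij}$ as simple random sampling, under which every estimator has, on some population, absolute bias at least*
$$
\frac{(1-1/n)^2}{288(n+1)}.
$$

*Proof.* Both designs have equal inclusion probabilities, so the fitted mean is $\bar y$ and
$$
Err=\frac2N\sum_i(y_i\log y_i-y_i)+2\bar y-\frac2N\sum_iy_i\log\bar y .
$$
We partition $U$ into groups $h$. Given group parameters $\rho_h$, let the $y_i-1$ be independent Bernoulli variables with means $\rho_{h(i)}$.

Suppose that two priors on $(\rho_h)$, with expectations $E_\pm$, give the same law to the sample data. Every estimator then has the same mean under both. Its worst-case bias is thus at least $|(E_+-E_-)Err|/2$. Terms involving only one response, or only observed data, cancel from this difference. The lower bound is therefore
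$$
\Big|(E_+-E_-)\frac1N\sum_{i\notin S}\rho_{h(i)}\log\bar y\Big|. \tag{11}
$$

*(a)* Take the groups to be the strata. Let $\nu_+$ put mass $2^{-k}\binom{k+1}r$ at $r/(k+1)$ for those $r\in\{0,\dots,k+1\}$ with $k+1-r$ even. Define $\nu_-$ in the same way with $k+1-r$ odd.

Integration against $\nu_+-\nu_-$ is $2^{-k}$ times a forward difference of order $k+1$. The two laws therefore share their first $k$ moments, and their next moments differ by $2^{-k}k!/(k+1)^k$. Draw the $\rho_h$ independently from $\nu_\pm$. Only $k$ responses are seen in each stratum, so the sample data have the same law under both priors.

The function $f(\rho)=E(\log\bar y\mid\rho_h=\rho)$ is the same polynomial of degree at most $k$ under both priors. Its coefficient of $\rho^k$ is an average of $k$th forward differences of the logarithm, with step $1/n$ and arguments in $[1,2]$. These differences have a common sign, and each has absolute value at least $(k-1)!\,(2n)^{-k}$. Expression (11) equals
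$$
\Big(1-\frac nN\Big)\Big|\int\rho f(\rho)\,d(\nu_+-\nu_-)\Big|.
$$
Only the term in $\rho^{k+1}$ survives the integration, and the bound follows.

*(b)* Arrange the population in $n$ rows of $n$ units, and take the rows as groups. With probability $1/(n+1)$, sample one whole row chosen uniformly. Otherwise, sample one unit uniformly and independently from each row. Then $\pi_i=1/n$, and $\pi_{ij}=1/\{n(n+1)\}$ for all $i\ne j$, as in simple random sampling.

For the prior indexed by $\sigma=\pm1$, first draw a uniform sign $\tau$. Then draw the $\rho_h$ independently from the law on $(0,\frac12,1)$ with masses
$$
\Big(\frac13-\frac\tau6,\ \frac13,\ \frac13+\frac\tau6\Big)+\sigma\tau\kappa,\qquad \kappa=\Big(\frac16,-\frac13,\frac16\Big).
$$
Given $\tau$, the mean of $\rho_h$ is $1/2+\tau/6$ for either $\sigma$. Averaged over $\tau$, its law is uniform for either $\sigma$. Hence neither type of sample has a law that depends on $\sigma$.

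Suppose first that one unit is taken from each row. Then $E(\log\bar y\mid\tau,\rho_h)$ is affine in $\rho_h$, with a slope $s_\tau$ that does not depend on $\sigma$. The slope is the expected increment of the logarithm over a step $1/n$. The other sampled responses are stochastically larger when $\tau=1$, so concavity gives $s_1\le s_{-1}$. Since $\int\rho^2d\kappa=1/12$, each unsampled unit contributes $(s_1-s_{-1})/12\le0$ to the difference in (11).

Suppose next that a whole row is taken. Let $f(\rho)=E\log(1+X/n)$ with $X\sim\mathrm{Bin}(n,\rho)$. Each unsampled unit contributes
$$
E\Big\{2\tau\Big(\frac12+\frac\tau6\Big)\Big\}\int f\,d\kappa=\frac19\Big\{\frac{\log2}2-f\Big(\frac12\Big)\Big\}.
$$
On $[0,1]$ we have $\log(1+t)\ge t\log2+t(1-t)/8$, because the difference is concave and vanishes at both ends. It follows that $f(1/2)\ge(\log2)/2+(1-1/n)/32$. The contribution is thus at most $-(1-1/n)/288$.

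The two cases have the same sign. The second has probability $1/(n+1)$, and a fraction $1-1/n$ of the population is unsampled. This proves (b). ∎

## 6. Discussion

For smooth rules and designs satisfying (D), the worst-case bias is governed by how many units can be observed together. With one unit per stratum, no correction improves on the order $1/n$ of the training error's own bias. With two, dAIC and the analytic HTE estimator attain the optimal order $n^{-2}$, using only first- and second-order inclusion probabilities. With $k$, the optimal order is $n^{-k}$. Theorem 5.1(b) shows that these guarantees cannot be extended to all designs. Corollary 4.2 shows that they cannot be extended to all rules.

The results are theoretical, and several practical questions remain. Condition (R) requires bounded derivatives, and we have not found the sharp dependence of the constants on dimension in unregularized models. For nonsmooth rules, (9) is exact, but its size depends on a stability analysis of the particular algorithm. Systematic and balanced samples need not satisfy (D). Finally, the higher-order estimators require repeated fitting and, outside simple cases, detailed knowledge of the design. Their numerical performance on survey data remains to be studied.

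## Appendix: moments under strongly Rayleigh sampling

Alimohammadi et al. (2021) and Chen, Liu and Vigoda (2021) used zero-free regions to bound the effect of conditioning on means. The following lemma applies their idea to variances.

**Lemma A.1.** *Let $\xi$ be strongly Rayleigh with $0<P(\xi_a=1)<1$. If $X=\sum_bx_b\xi_b$ with $|x_b|\le1$, then*
$$
|\operatorname{var}(X\mid\xi_a=1)-\operatorname{var}(X\mid\xi_a=0)|\le1.
$$

*Proof.* We may set $x_a=0$. By (SR2) we may also assume that $\sum_b\xi_b$ is constant, giving the added coordinates coefficient zero. Write the generating polynomial as $F=F_0+z_aF_1$.

Both $F$ and $F_0$ are homogeneous. By (SR1), neither vanishes when all variables lie in the upper half-plane. By homogeneity, neither vanishes when all variables lie in the right half-plane. It follows that $\operatorname{Re}(F_1/F_0)\ge0$ there, since otherwise $z_a=-F_0/F_1$ would give such a zero of $F$.

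Put $z_b=e^{\zeta x_b}$. We conclude that
$$
R(\zeta)=\frac{E(e^{\zeta X}\mid\xi_a=1)}{E(e^{\zeta X}\mid\xi_a=0)}
$$
is holomorphic with nonnegative real part on the strip $|\operatorname{Im}\zeta|<\pi/2$. Substitute $\zeta=\log\{(1+w)/(1-w)\}$. The function $\phi(w)=(R-1)/(R+1)$ is then holomorphic and bounded by one on the unit disc.

Let $d_1$ and $d_2$ be the differences of the conditional means and variances. Near zero,
$$
\log R=d_1\zeta+\tfrac12d_2\zeta^2+O(\zeta^3),\qquad \zeta=2w+O(w^3),\qquad \phi=\tanh(\tfrac12\log R).
$$
Hence $\phi(w)=d_1w+d_2w^2+O(w^3)$, and Cauchy's estimate gives $|d_2|\le1$. ∎

The next proof uses a size-bias coupling, as in Stein's method (Goldstein and Rinott, 1996). It also uses Grothendieck's inequality (see Pisier, 2012). This states that if a real matrix $\Gamma$ satisfies $|x^T\Gamma x'|\le\alpha$ for all $x,x'$ with entries in $[-1,1]$, then
$$
\Big|\sum_{b,b'}\Gamma_{bb'}\langle f_b,g_{b'}\rangle\Big|\le2\alpha
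$$
for all vectors $f_b,g_{b'}$ in the unit ball of a real Hilbert space.

**Lemma A.2.** *Assume (D). Let $u_j$ be Euclidean vectors with $|u_j|\le1$, and put $W=\sum_j(I_j\omega_j-1/N)u_j$. Then the following hold, with constants independent of the dimension and the design.*

*(a) $\sum_{i,j}|\Delta_{ij}|\omega_i\omega_j\le8/n$.*

*(b) $E|W|^{2r}\le C_rn^{-r}$ for every integer $r\ge1$.*

*(c) $|E_{ij}W|+E_{ij}|W|^2\le C/n$ whenever $\pi_{ij}>0$.*

*(d) $|E\,\mathcal T(W,W,W)|\le C/n^2$ for every trilinear form $\mathcal T$ of norm at most one.*

*Proof.* Conditioning on $i,j\in S$ forces at most two PSUs into the sample and changes the laws of their subsamples. Apply (SR3) to these PSUs in turn, redraw their subsamples, and keep all other subsamples. At most four PSUs are affected. This couples $S$ with a sample having the conditional law, whose indicators $I'$ and centred total $W'$ satisfy
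$$
|W'-W|\le\sum_l\omega_l|I'_l-I_l|\le 8/n. \tag{12}
$$
Write $E_j=E_{jj}$. For every function $f$ of the sample,
$$
E\{(I_j\omega_j-1/N)f\}=N^{-1}(E_j-E)f. \tag{13}
$$

For (a), (12) gives
$$
\sum_j|\Delta_{ij}|\omega_i\omega_j=\frac1N\sum_j\omega_j|E_iI_j-EI_j|\le\frac8{Nn}.
$$
Now sum over $i$.

For (b), apply (13) to $f=\langle u_j,W\rangle|W|^{2r-2}$ and sum over $j$. The gradient of this function of $W$ has norm at most $(2r-1)|W|^{2r-2}$. By (12),
$$
E|W|^{2r}\le\frac{8(2r-1)}n\,E(|W|+8/n)^{2r-2},
$$
and induction on $r$ completes the argument. Part (c) follows from (12), (b) and $EW=0$.

For (d), by (13) it suffices to prove $|(E_j-E)\mathcal Q(W,W)|\le C/n^2$ for every bilinear form $\mathcal Q$ of norm at most one. Let $j\in U_a$. Put
$$
Z_b=\sum_{l\in S_b}\omega_lu_l,\qquad m_b=EZ_b,\qquad V_b=E\mathcal Q(Z_b-m_b,Z_b-m_b).
$$
Then $|m_b|\le1/n$ and $|V_b|\le1/n^2$. Conditioning on $\xi$ gives
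$$
E\mathcal Q(W,W)=\sum_{b,b'}\operatorname{cov}(\xi_b,\xi_{b'})\,\mathcal Q(m_b,m_{b'})+\sum_bE(\xi_b)V_b. \tag{14}
$$
The same formula holds under $E_j$, with $\xi$ conditioned on $\xi_a=1$ and $S_a$ conditioned on containing $j$. There is one extra term, $\mathcal Q(E_jW,E_jW)$, which is at most $64/n^2$ in absolute value by (12).

By (SR3), $\sum_{b\ne a}|E(\xi_b\mid\xi_a=1)-E\xi_b|\le1$. The second sum in (14) therefore changes by at most $3/n^2$.

In the first sum, the change in $m_a$ is irrelevant because $\xi_a$ is conditionally constant. That sum changes by
$$
\sum_{b,b'}\Gamma_{bb'}\mathcal Q(m_b,m_{b'}),\qquad \Gamma=\operatorname{cov}(\xi\mid\xi_a=1)-\operatorname{cov}(\xi).
$$
Let $p_a=P(\xi_a=1)$. If $p_a=1$, then $\Gamma=0$. Otherwise take $x$ with entries in $[-1,1]$. Let $d_1$ and $d_2$ be the differences between the means and between the variances of $x^T\xi$, given $\xi_a=1$ and given $\xi_a=0$. Then $|d_1|\le2$ by (SR3), and $|d_2|\le1$ by Lemma A.1. The law of total variance gives
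$$
|x^T\Gamma x|=|(1-p_a)d_2-p_a(1-p_a)d_1^2|\le2.
$$
By polarization, $|x^T\Gamma x'|\le4$ for all $x,x'$ with entries in $[-1,1]$. Grothendieck's inequality now bounds the change in the first sum by $8/n^2$. ∎
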